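\documentclass{article}
\usepackage{hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spt}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Murphy's law for twisted contact elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heegaard Floer homology with twisted coefficients assigns to a contact 3-manifold a module over a Laurent polynomial ring, together with a contact element. We show that every finitely generated module, with any chosen nonzero element, arises in this way as a direct summand. This holds for sutured manifolds and, after adjoining one free variable, for closed manifolds. Consequently the local systems which detect a contact structure can form any constructible set, and the rank of Floer homology can jump along any subvariety defined over the integers. Along the way we construct explicit Heegaard decompositions whose twisted Floer homology, in one spin-c structure, is the reduced homology of an arbitrary free abelian cover of a finite complex.
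\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper is about the algebra that can occur in Heegaard Floer homology with \emph{twisted coefficients}. For a closed 3-manifold $Y$, or a balanced sutured manifold $(M,\Gamma)$, that theory gives a module $\widehat{HF}(Y)$ or $SFH(M,\Gamma)$ over the group ring of the second homology. A contact structure $\xi$ singles out a \emph{contact element} $c(\xi)$ in the module of the reversed manifold, well defined up to units. All Floer groups in this paper have these fully twisted coefficients, unless others are indicated.

Twisted coefficients were introduced by Ozsv\'{a}th--Szab\'{o} \cite{OSProp}, who showed that the twisted contact element of a weakly fillable structure is nonzero \cite{OSGenus}. Ghiggini--Honda \cite{GH} showed that inserting Giroux torsion along a torus multiplies the contact element by $t-1$, where $t$ is the class of the torus. Jabuka--Mark \cite{JM} studied the twisted groups of a closed surface times a circle. For a surface with boundary times a circle, the twisted theory was studied by Massot \cite{Massot}, and organised into a topological field theory by Mathews \cite{Mathews}, following Honda--Kazez--Mati\'{c} \cite{HKM08}. There the modules are free, with bases of contact elements.

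In these computations the coefficient ring is used sparingly. The special polynomials which turn up are products of binomials such as $t-1$, and so are accounted for by embedded surfaces. One might hope for a structure theorem to this effect, like the theorem of Green--Lazarsfeld \cite{GL} that the cohomology jump loci of a compact K\"{a}hler manifold are unions of translated subtori. One might also hope that a few standard coefficient systems would see everything that the twisted contact element sees.

Our main result is that the module and its contact element can be anything at all. Throughout, $n \geq 1$ and $R = \Z[t_1^{\pm 1}, \ldots, t_n^{\pm 1}]$.

\begin{thm}
\label{thm:main}
Let $Q$ be a finitely generated $R$-module and let $q \in Q$ be nonzero.
\begin{enumerate}
\item There is a balanced sutured manifold $(M,\Gamma)$ with $\Z[H_2(M)] \cong R$, and a contact structure $\xi$ on it, such that $Q$ is a direct summand of $SFH(-M,-\Gamma)$ and $c(\xi) = q$.
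\item There is a closed contact 3-manifold $(Y,\xi)$ with $\Z[H_2(Y)] \cong R[s^{\pm 1}]$, such that $Q[s^{\pm 1}]$ is a direct summand of $\widehat{HF}(-Y)$ and $c(\xi) = q$.
\end{enumerate}
\end{thm}

The variables correspond, up to sign, to a basis of $H_2$. The signs depend only on the choice of orientations of moduli spaces. In fact we determine the whole chain complex in the spin-c structure of $\xi$; see theorems \ref{thm:sutured} and \ref{thm:closed}.

A homomorphism $\rho$ from the coefficient ring to a field is a rank one local system, and gives a contact element $c(\xi;\rho)$. Whether it vanishes depends only on the prime ideal $\ker \rho$. Call the set of primes at which it is nonzero the \emph{detecting locus} of $\xi$. Recall that a set is \emph{constructible} if it is a finite union of differences of Zariski closed sets.

\begin{cor}
\label{cor:constructible}
A subset $Z \subset \Spec R$ is the detecting locus of a contact structure on a balanced sutured manifold with $H_2 \cong \Z^n$ if and only if $Z$ is constructible. In that case its preimage in $\Spec R[s^{\pm 1}]$ is the detecting locus of a closed tight contact 3-manifold.
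\end{cor}

\begin{cor}
\label{cor:jump}
For every proper ideal $I \subset R$ there are a closed 3-manifold with coefficient ring $R[s^{\pm 1}]$, a spin-c structure on it, and an integer $r$, such that in this spin-c structure $\widehat{HF}$ with coefficients in $\rho$ has dimension $r+4$ if $\rho(I) = 0$, and dimension $r$ otherwise.
\end{cor}

Here are three instances of theorem \ref{thm:main}, each giving a closed tight contact 3-manifold.
\begin{enumerate}
\item Take $Q = \Z[t^{\pm 1}]/(t^2-t-1)$ and $q=1$. The contact element vanishes over $\Z$, over every Novikov ring, and for every unitary character, since $t^2-t-1$ becomes a unit in each case. It is nonzero when $t$ is the golden ratio.
\item Take $Q = \Z[t^{\pm 1}]/(t-1)^2$ and $q = t-1$. The twisted contact element is nonzero, but it vanishes for every rank one local system over every field.
\item Take $Q = R$. The contact element is a primitive element multiplied by any prescribed nonzero Laurent polynomial, such as $1+t_1+t_2$.
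\end{enumerate}

The closest earlier result we know is that of Cheng--Li--Wang \cite{CLW}. They realise certain simplicial chain complexes as summands of grid complexes, and deduce that every $\Z/k$ occurs in untwisted knot Floer and Heegaard Floer homology. Encoding simplices as generators is an idea we share with their work. Their examples are knots in $S^3$ and homology spheres, where there is nothing to twist, and they do not involve contact structures.

\subsection{What this paper does}
\label{sec:does}

It is a familiar fact that any matrix over $R$ is a cellular boundary map in a $\Z^n$-cover of a finite complex. So the algebraic problem reduces to a topological one, which we solve as follows.

\begin{thm}
\label{thm:covers}
Let $X$ be a finite complex, $f \colon X \To T^n$ a map to the $n$-torus, and $\widetilde{X}$ the induced $\Z^n$-cover. Let $\theta \colon S^d \To \widetilde{X}$ be a map, with $d \geq 1$. Then there is a contact structure $\xi$ on a balanced sutured manifold $(M,\Gamma)$, with $\Z[H_2(M)] \cong R$, and an isomorphism of relatively graded $R$-modules
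\[
SFH(-M,-\Gamma,\s_\xi) \cong \widetilde{H}_*(\widetilde{X})
\]
which takes $c(\xi)$ to $\theta_*[S^d]$.
\end{thm}

The first difficulty is that the variables $t_i$ record only periodic domains. To make them appear, a point of a generator must be able to travel all the way around a circular track. To make them appear in an interesting way, the rest of the diagram must control this travel, by confining the point to an interval of the track. A single crossing of the diagram then has to serve three polygons: one at each end of the interval, and one belonging to the controller. But a crossing has only two incoming quadrants, so polygons must overlap, and overlaps create unwanted generators. We introduce a Heegaard block, the \emph{switch}, in which the overlaps are balanced so that all unwanted generators fall into other spin-c structures.

The second difficulty is to make a prescribed cycle into a contact element. We do this with one further polygon, which makes the cycle homologous to a single generator whose outgoing quadrants all meet the boundary.

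The third is the passage to closed manifolds. We use a closure in the sense of Kronheimer--Mrowka \cite{KM}, with Heegaard diagrams of the kind used by Lekili \cite{Lekili} and Baldwin--Sivek \cite{BS}. Their comparison theorems are not stated for fully twisted integer coefficients, so we give a direct argument. It is short because we are free to choose the gluing map, and a gluing map from a deep congruence subgroup again drives unwanted generators into other spin-c structures.

Our results have some limits. We control only the spin-c structure of $\xi$. We do not claim that the manifolds are irreducible. In the closed case $c_1(\xi)$ is non-torsion, and we do not know whether the extra variable $s$ can be removed.

\subsection{Structure of this paper}

Section \ref{sec:background} collects what we need about twisted Floer homology and contact elements.

Section \ref{sec:sutured} treats sutured manifolds. We describe a combinatorial model for chains on a cover (section \ref{sec:boxes}), define Heegaard blocks (section \ref{sec:blocks}) and assemble them (section \ref{sec:building}). We then find the generators, periodic domains and differential (sections \ref{sec:generators}--\ref{sec:computing}), and prove theorem \ref{thm:covers} (section \ref{sec:realising}).

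Section \ref{sec:closing} treats closed manifolds. We construct the closure and its contact structure (sections \ref{sec:surgery}--\ref{sec:choosing}), compute its Floer homology (sections \ref{sec:closed_diagrams}--\ref{sec:closed_computation}), identify its contact element (section \ref{sec:closed_contact}), and finish the proofs (section \ref{sec:end}).

\section{Floer homology with twisted coefficients}
\label{sec:background}

\subsection{Previous work and background}

For details see \cite{OSClosed, OSProp, Lipshitz} in the closed case, and \cite{Juhasz, GH, Mathews} in the sutured case.

Let $(\Sigma,\alpha,\beta)$ be a balanced sutured Heegaard diagram, or a closed diagram with a basepoint $z$. A \emph{region} is a component of $\Sigma \backslash (\alpha \cup \beta)$, and is \emph{internal} if it misses $\partial \Sigma$. A \emph{domain} $D$ is an integer combination of internal regions. We write
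\[
\delta D = \partial(\partial D \cap \alpha),
\]
an integer combination of crossings. At each crossing two opposite quadrants, called \emph{incoming}, contribute positively to $\delta D$. The other two, called \emph{outgoing}, contribute negatively.

A \emph{generator} is a set of crossings with one point on each curve, and $D$ runs from $\x$ to $\y$ if $\delta D = \y - \x$. Such a $D$ exists precisely when $\x$ and $\y$ lie in the same spin-c structure. The obstruction is a class $\epsilon(\x,\y) \in H_1(\Sigma)/\langle \alpha,\beta \rangle$, represented by going from $\x$ to $\y$ along $\alpha$ and returning along $\beta$. It has finite order precisely when there is such a $D$ with rational coefficients.

A domain is \emph{periodic} if $\delta D = 0$ and, in the closed case, its multiplicity $n_z(D)$ is zero. The periodic domains form a group isomorphic to $H_2$ of the 3-manifold. The index of a domain is additive under concatenation, and is given by Lipshitz's formula
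\[
\mu(D) = e(D) + n_\x(D) + n_\y(D),
\]
where $e$ is Euler measure and $n_\x$ is the sum of the average multiplicities at the points of $\x$. The diagram is \emph{admissible} for a spin-c structure if every nonzero periodic domain of index zero has coefficients of both signs.

Fix such a spin-c structure and a base generator in it. The twisted complex has a $\Z$-basis of pairs $(\y,D)$, where $D$ runs from the base generator to $\y$, with $n_z(D)=0$ in the closed case. Periodic domains act by addition. The differential counts holomorphic discs in non-negative domains of index one, again with $n_z = 0$. The counts depend on a coherent system of orientations, and changing that system multiplies the action of $H_2$ by a character with values $\pm 1$.

A \emph{polygon} is an embedded disc with convex corners whose sides lie alternately on $\alpha$ and $\beta$. Other curves may cross it. Its corners are alternately \emph{initial} and \emph{terminal}, according as it occupies an outgoing or an incoming quadrant. A polygon from $\x$ to $\y$ is \emph{empty} if it contains no points of $\x$ besides its initial corners. We use the following standard fact \cite[sec. 9]{Rasmussen}.

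\begin{lem}
\label{lem:polygon}
An empty polygon has index one, and its count of holomorphic discs is $\pm 1$.
\qed
\end{lem}

Indeed, in the cylindrical model a holomorphic curve in this class is the polygon itself, with a branched covering of the upper half plane having zeros and poles at alternate corners. This map is unique up to scale.

\subsection{Contact elements}

The contact element $c(\xi)$ lies in $\widehat{HF}(-Y,\s_\xi)$ or $SFH(-M,-\Gamma,\s_\xi)$ \cite{OSContact, OSGenus, HKM09, GH}. It is homogeneous in the mod 2 grading, and vanishes if $\xi$ is overtwisted. Tensoring a cycle representing it along a ring homomorphism $\rho$ gives $c(\xi;\rho)$.

\begin{defn}
A generator $\x = \{x_1,\ldots,x_m\}$ of a sutured diagram is \emph{exposed} if there are disjoint properly embedded arcs in $\Sigma$, the $j$th of which meets $\alpha \cup \beta$ only at $x_j$, where it passes between the two outgoing quadrants.
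\end{defn}

Attaching a 1-handle to $\partial \Sigma$ changes neither generators nor domains. So we may assume that these arcs have connected complement.

\begin{lem}
\label{lem:exposed}
An exposed generator in an admissible diagram for $(-M,-\Gamma)$ represents the contact element of a contact structure on $(M,\Gamma)$.
\end{lem}

\begin{proof}
We read the definition in \cite{HKM09} backwards. Remove a band around each of the arcs, and give the remaining surface $S$ the opposite orientation. The $\alpha$ and $\beta$ curves become two systems of disjoint arcs in $S$, ending on the intervals where the bands were attached. Thicken the $\beta$ arcs to a subsurface $P$ meeting $\partial S$ in these intervals. Let $h \colon P \To S$ fix the intervals and carry $P$ onto a thickening of the $\alpha$ arcs.

Then $(S,P,h)$ is a partial open book, and so determines a sutured manifold with a contact structure \cite{HKM09, EO}. The diagram which computes its contact element is obtained by attaching one band for each arc of $P$. In each band the two curves cross once, with the outgoing quadrants meeting the boundary, and these crossings represent the contact element. This is our diagram and our generator.
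\end{proof}

For closed manifolds we use naturality under Legendrian surgery, in the form given by Ghiggini--Van Horn-Morris. For a cobordism $W$, let $K(W)$ be the image of $H_2(\partial W)$ in $H_2(W)$. Each spin-c structure $\mathfrak{u}$ on $W$ gives a map $F_{W,\mathfrak{u}}$ from the twisted homology of one end to the homology of the other with coefficients in $\Z[K(W)]$. It is well defined up to units \cite{OSTriangles}.

\begin{thm}[{\cite[thm. 3.6]{GVHM}}]
\label{thm:naturality}
Let $(Y',\xi')$ be obtained from $(Y,\xi)$ by Legendrian surgery on a link. Regard the resulting Stein cobordism $W$ as running from $-Y'$ to $-Y$. If $\mathfrak{u}$ is the canonical spin-c structure of $W$, then $F_{W,\mathfrak{u}}(c(\xi'))$ is the contact element of $\xi$ with coefficients in $\Z[K(W)]$. For every other $\mathfrak{u}$ it is zero.
\end{thm}

\section{Heegaard decompositions for free abelian covers}
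\label{sec:sutured}

\subsection{Box systems}
\label{sec:boxes}

Give the circle $\R/N\Z$ a vertex at each integer, and give $T^n = (\R/N\Z)^n$ and its cover $\R^n$ the product cell structures. Cells are taken to be closed. An \emph{interval} is a subcomplex of the circle which is an arc of length less than $N/2$. Its \emph{gates} are the two edges which meet it but do not lie in it.

Let $K$ be a finite \emph{flag} simplicial complex: a set of vertices spans a simplex whenever its members are pairwise adjacent. We count the empty set as a simplex. Let $f \colon K \To T^n$ be a map.

\begin{defn}
A \emph{box system} for $f$ assigns to each vertex $w$ of $K$ a product of intervals $B_w = I_{w,1} \times \cdots \times I_{w,n}$, such that
\begin{enumerate}
\item $B_w$ contains the image of the closed star of $w$, and
\item for each $i$, the gates of all the intervals $I_{w,i}$ are pairwise disjoint.
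\end{enumerate}
\end{defn}

Any map from a finite simplicial complex to a torus has a box system, after subdividing the complex and the torus. For after repeated barycentric subdivision the complex is flag, and each coordinate of $f$ takes each star into an arc shorter than a quarter of the circle. Enlarge these arcs slightly so that their endpoints are distinct and rational, and take $N$ large and divisible enough.

For a simplex $E$ put $B_E = \bigcap_{w \in E} B_w$, with $B_\emptyset = T^n$. If $E$ is nonempty then $B_E$ contains $f(E)$. It is then a product of arcs or points, since each interval is shorter than half the circle.

Now fix a maximal simplex $E_0$, and let $K_0$ be $K$ with the interior of $E_0$ removed. Introduce an extra symbol $*$, and put $B_* = B_{E_0}$ and $|*| = |E_0| - 1$.

\begin{defn}
A \emph{state} is a pair $(\sigma,E)$, where $E$ is a simplex of $K$ or the symbol $*$, and $\sigma$ is a cell of $B_E$. A \emph{lifted state} $(\tilde\sigma,E)$ is a state together with a lift $\tilde\sigma$ of $\sigma$ to $\R^n$.
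\end{defn}

Let $dE$ be the augmented simplicial boundary $\partial E$, except that $dE_0 = \partial E_0 + *$ and $d* = 0$. The \emph{box complex} $\C$ is the free abelian group on lifted states, graded by $\dim \sigma + |E|$, with
\[
\partial(\tilde\sigma,E) = (\partial\tilde\sigma,E) + (-1)^{\dim \sigma}(\tilde\sigma,dE).
\]
Deck translations make $\C$ a bounded complex of finitely generated free $R$-modules.

\begin{prop}
\label{prop:box}
Let $\widetilde{K}_0$ be the cover of $K_0$ induced by $f$. There is an $R$-linear quasi-isomorphism, of degree $-1$, from $\C$ to the augmented chain complex of $\widetilde{K}_0$. For a vertex $\tilde v$, it takes $(\tilde v,*)$ to minus the boundary of a lift of $E_0$.
\end{prop}

\begin{proof}
For nonempty $E$, the lifts of $E$ to $\widetilde{K}$ correspond bijectively to the components of the preimage of $B_E$ in $\R^n$. This correspondence respects faces and deck translations. Let $\C'$ be the augmented chain complex of $\widetilde{K}$, with a new cycle $\tilde{*}$ for each lift $\widetilde{E}_0$, and with $\tilde{*}$ added to the boundary of $\widetilde{E}_0$.

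Define a chain map $\C \To \C'$ as follows. Send $(\tilde\sigma,E)$ to zero if $\dim \sigma > 0$, and otherwise to the lift of $E$ corresponding to the component which contains $\tilde\sigma$. Filter both complexes by $|E|$. On associated graded complexes our map is a sum of augmentations of contractible spaces, namely of boxes and, for $E = \emptyset$, of $\R^n$. So it is a quasi-isomorphism. Finally, divide $\C'$ by the acyclic subcomplex spanned by the $\widetilde{E}_0$ and their boundaries $\partial \widetilde{E}_0 + \tilde{*}$.
\end{proof}

\subsection{Heegaard blocks}
\label{sec:blocks}

We now turn a box system into a Heegaard diagram. It has curves $\alpha_i, \beta_i$ for each $i = 1,\ldots,n$, which we call the $i$th \emph{track}. It also has curves $\alpha_\ell,\beta_\ell$ for each \emph{lock} $\ell$. A lock is either a pair $(w,i)$, or a pair $\{w,w'\}$ of distinct non-adjacent vertices of $K$. In either case we say that it \emph{belongs} to $w$ (and to $w'$).

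Each term in the boundary of $\C$ will come from a polygon. In particular, there is a polygon $D_{e,v}$ for each edge $e$ of the $i$th circle and each endpoint $v$ of $e$. For each vertex $v$ of that circle there is a crossing $p_v \in \alpha_i \cap \beta_i$, and for each lock a crossing $o_\ell \in \alpha_\ell \cap \beta_\ell$. The polygons are grouped into oriented \emph{blocks} of four types.

\emph{Bigons.} Suppose the edge $e$ is not a gate. Then there is a crossing $p_e \in \alpha_i \cap \beta_i$, and $D_{e,v}$ is a bigon with initial corner $p_e$ and terminal corner $p_v$.

\emph{Switches.} Let $\ell = (w,i)$, and let $e,e'$ be the gates of $I_{w,i}$. Take two copies $L,L'$ of the planar figure
\[
\big([0,1] \times [0,2]\big) \cup \big([0,2] \times [0,1]\big),
\]
the union of a \emph{tall} and a \emph{wide} rectangle. Glue $L$ to $L'$ along two segments, by
\[
(x,0) \sim (3-x,0) \quad \text{and} \quad (0,y) \sim (0,3-y), \qquad 1 \leq x,y \leq 2.
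\]
Both identifications are restrictions of half-turns, so the result is oriented. In each copy the vertical axis is part of $\alpha_\ell$, and the horizontal axis is part of $\beta_\ell$. The other vertical sides of the rectangles are parts of $\alpha_i$, and the other horizontal sides are parts of $\beta_i$. We name the crossings as follows.
\[
\begin{array}{c|cccccc}
 & (0,0) & (1,0) & (2,0) & (0,1) & (0,2) & (1,1) \\ \hline
L & o_\ell & b_e & b_{e'} & a_{e'} & a_e & r_\ell \\
L' & o'_\ell & b_{e'} & b_e & a_e & a_{e'} & r'_\ell
\end{array}
\]
The tall and wide rectangles of $L$ are $D_{e,v}$ and $D_{e',v'}$, where $v,v'$ are the endpoints of the gates inside $I_{w,i}$. The wide and tall rectangles of $L'$ are $D_{e,v}$ and $D_{e',v'}$, where now $v,v'$ are the endpoints outside $I_{w,i}$. In each rectangle the corner opposite the origin is the corresponding $p_v$ or $p_{v'}$. Thus, for either gate $e$,
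\[
\delta D_{e,v} =
\begin{cases}
p_v + o_\ell - a_e - b_e & \text{if } v \in I_{w,i}, \\
p_v + o'_\ell - a_e - b_e & \text{if } v \notin I_{w,i}.
\end{cases}
\]
The two rectangles of a gate $e$ occupy opposite quadrants at $a_e$, and also at $b_e$. The crossings $r_\ell, r'_\ell \in \alpha_i \cap \beta_i$ are by-products of the overlap. Write $\square_\ell, \square'_\ell$ for the two copies of $[0,1]^2$, so that
\begin{equation}
\label{eq:squares}
\delta \square_\ell = o_\ell + r_\ell - b_e - a_{e'}, \qquad
\delta \square'_\ell = o'_\ell + r'_\ell - b_{e'} - a_e.
\end{equation}

\emph{Vertex blocks.} For each vertex $w$ of $K$ there is a polygon $D_w$. Its terminal corners are the crossings $o_\ell$ of the locks belonging to $w$, in any cyclic order. Its initial corners form a set $\y_w$ of new crossings. The sides meeting $o_\ell$ are parts of $\alpha_\ell$ and $\beta_\ell$, so $\y_w$ has one point on each curve of these locks.

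\emph{The final block.} There is a polygon $D_*$ whose initial corners are the points of $\bigcup_{w \in E_0} \y_w$, in any cyclic order. Its terminal corners form a set $\y_*$ of new crossings. No lock belongs to two vertices of the simplex $E_0$. So $\y_*$ has one point on each curve of each lock belonging to a vertex of $E_0$.

We call the polygons $D_{e,v}$, $D_w$ and $D_*$ \emph{moves}.

\subsection{Building a Heegaard decomposition}
\label{sec:building}

Each named crossing lies in at most two blocks. If it lies in two, then it is a convex corner of both, and is either initial for both or terminal for both. Join the two blocks there so that they occupy opposite quadrants. Then orientations agree, $\alpha$ sides continue as $\alpha$ sides, and $\beta$ sides continue as $\beta$ sides. Thicken the result to a compact oriented surface.

The sides labelled $\alpha_i$ join up into one simple closed curve, and so do those labelled $\beta_i$. For a lock $\ell$, the sides labelled $\alpha_\ell$ form one arc, and so do those labelled $\beta_\ell$. Extend each such arc to the boundary, and close it up over a new oriented 1-handle. This creates no crossings, and gives a diagram $(\Sigma,\alpha,\beta)$.

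The internal regions are the bigons, the polygons $D_w$ and $D_*$, and the six unit squares of each switch. From any of them we can reach $\partial\Sigma$ crossing only $\beta$ curves, and also crossing only $\alpha$ curves. In a switch, travel upwards or to the right; in any other block, cross a single side. So the diagram is balanced, and we let $(-M,-\Gamma)$ be the sutured manifold it describes.

The moves, together with the squares $\square_\ell, \square'_\ell$, form a basis for the group of domains. Each move contains a region lying in no other basis element. Hence a combination of moves is a non-negative domain only if all its coefficients are non-negative.

\subsection{Generators}
\label{sec:generators}

A state $(\sigma,E)$, with $\sigma = \sigma_1 \times \cdots \times \sigma_n$, determines a generator as follows.
\begin{enumerate}
\item For each $i$, take $a_e$ and $b_e$ if $\sigma_i$ is a gate $e$, and take $p_{\sigma_i}$ otherwise.
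\item Take $\y_w$ for each $w \in E$, or take $\y_*$ if $E = *$.
\item For each lock $\ell$ whose curves are still unused, take $o'_\ell$ if $\ell = (w,i)$ and $\sigma_i$ is disjoint from $I_{w,i}$, and take $o_\ell$ otherwise.
\end{enumerate}
No lock is used twice, because $E$ (or $E_0$) is a simplex and $\sigma \subset B_E$. From now on we identify states with these generators.

A move can be applied to a state when its initial corners lie in that state. Thus $D_{e,v}$ applies when $\sigma_i = e$, and replaces $e$ by $v$. The move $D_w$ applies when $E$ is a simplex containing $w$, and deletes $w$. The move $D_*$ applies when $E = E_0$, and replaces $E_0$ by $*$. These are exactly the terms of the boundary in $\C$. In every case the move is an empty polygon. The only point to check is in a switch, where the other crossings in a rectangle lie on $\alpha_i$ or $\beta_i$, and these curves are already occupied by its initial corners.

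Any two states are connected by moves and their reverses, so all states lie in one spin-c structure $\s$. We now show that $\s$ contains nothing else.

\begin{prop}
\label{prop:generators}
If a generator $\y$ is joined to a state by a domain with rational coefficients, then $\y$ is a state.
\end{prop}

\begin{proof}
Let $D$ be a rational domain from a state $(v_0,\emptyset)$ to $\y$, where $v_0$ is a vertex of $T^n$. Write $[p] \in \{0,1\}$ for the multiplicity of a crossing $p$ in $\y$.

Consider a switch $\ell = (w,i)$ with gates $e,e'$. We claim that
\begin{equation}
\label{eq:balance}
[b_e] - [a_e] = [r'_\ell] - [r_\ell] = [a_{e'}] - [b_{e'}].
\end{equation}
All three expressions vanish on the starting state, and on $\delta$ of every move. By \eqref{eq:squares}, all three equal $-1$ on $\delta\square_\ell$ and $1$ on $\delta\square'_\ell$. This proves the claim.

Suppose $\y$ contains $r_\ell$ or $r'_\ell$. Then it contains no other point of $\alpha_i$ or $\beta_i$, so the first expression in \eqref{eq:balance} is $0$ and the second is $\pm 1$, which is absurd. Hence $[r_\ell] = [r'_\ell] = 0$. These numbers are the coefficients of $\square_\ell$ and $\square'_\ell$ in $D$, so $D$ is a combination of moves. Moreover $\y$ contains $a_e$ if and only if it contains $b_e$, for every gate $e$. So the points of $\y$ on the $i$th track are those assigned to a unique cell $\sigma_i$ of the circle.

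Let $k_*$ and $-k_w$ be the coefficients of $D_*$ and $D_w$ in $D$. Every point of $\y_*$ has multiplicity $k_*$ in $\y$. Every point of $\y_w$ has multiplicity $k_w - k_*$ if $w \in E_0$, and $k_w$ otherwise. So $k_*$ and the $k_w$ are non-negative integers. At the locks we have
\begin{equation}
\label{eq:locks}
[o_{\{w,w'\}}] = 1 - k_w - k_{w'}, \qquad
[o_{(w,i)}] =
\begin{cases}
1 - k_w & \text{if } \sigma_i \subset I_{w,i}, \\
-k_w & \text{otherwise.}
\end{cases}
\end{equation}
For the second formula, note that each $D_{e,v}$ changes the multiplicity of $o_{(w,i)}$ by the same amount as it changes the total multiplicity of those points of $\alpha_i$ assigned to cells of $I_{w,i}$.

Multiplicities are non-negative, so each $k_w$ is $0$ or $1$. Let $E$ be the set of $w$ with $k_w = 1$. By \eqref{eq:locks} its members are pairwise adjacent, so $E$ is a simplex, and $\sigma \subset B_E$. If $k_* = 0$ then $\y$ is the state $(\sigma,E)$. If $k_* = 1$ then $E \supset E_0$, so $E = E_0$ by maximality, and $\y$ is the state $(\sigma,*)$.
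\end{proof}

\subsection{Periodic domains and admissibility}
\label{sec:periodic}

Orient the $i$th circle, write $e_-, e_+$ for the start and end of an edge $e$, and put
\[
P_i = \sum_e \left( D_{e,e_+} - D_{e,e_-} \right).
\]

\begin{lem}
\label{lem:periodic}
The domains $P_1,\ldots,P_n$ form a basis for the periodic domains, and the diagram is admissible. The $\Z$-basis of the twisted complex in $\s$ is in bijection with the lifted states, and $P_i$ acts by the $i$th deck translation. Any domain between two states is a combination of moves, and its index is the sum of its coefficients.
\end{lem}

\begin{proof}
Suppose $\delta D = 0$. Looking in turn at $r_\ell$ and $r'_\ell$, at $\y_*$, and at $\y_w$, we see that only the $D_{e,v}$ occur in $D$. Looking at $p_v$, and at $p_e$ or $a_e$, we see that their coefficients alternate in sign around each track. So $D$ is a combination of the $P_i$. Conversely, $P_i$ is the total domain of the loop of states, with $E = \emptyset$, which goes once around the $i$th circle. So it is periodic. Every nonzero combination of the $P_i$ has coefficients of both signs.

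Any two lifted states are connected by moves and reversed moves. The coefficient of each move in the total domain of such a path is determined by the endpoints of the path. Translating one endpoint by the $i$th deck translation adds $P_i$. This gives the stated bijection, and shows that every domain between states is the total domain of a path. Each move has index one by lemma \ref{lem:polygon}, so the last statement follows by additivity.
\end{proof}

\subsection{Computing SFH}
\label{sec:computing}

\begin{prop}
\label{prop:computation}
For suitable signs, setting $t_i = \pm e^{P_i}$ identifies the twisted complex of $(\Sigma,\alpha,\beta)$ in $\s$ with $\C$. The identification takes each lifted state to itself, up to sign.
\end{prop}

\begin{proof}
By lemma \ref{lem:periodic}, a non-negative domain of index one between states is a single move. By lemma \ref{lem:polygon} it counts $\pm 1$. So the Floer differential and the differential of $\C$ have the same matrix, up to the sign of each entry. We compare signs much as one compares sign assignments in grid homology \cite{MOST}.

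For each simplex $E$ take a cube $[0,1]^E$, with vertices the subsets of $E$. Take also an edge $[E_0,*]$. Write $\widetilde{B}_E$ for the preimage of $B_E$ in $\R^n$, and form
\[
\mathcal{Z} = \bigcup_E \left( \widetilde{B}_E \times [0,1]^E \right) \; \cup \; \left( \widetilde{B}_{E_0} \times [E_0,*] \right).
\]
Subdivide $\R^n$ at half-integers, so that its vertices are the centres of the original cells. Then $\mathcal{Z}$ is a cube complex whose vertices are the lifted states and whose edges are the applications of moves. It deformation retracts onto $\R^n \times \{\emptyset\}$, so it is simply connected.

Label each edge by the ratio of the two matrix entries. A square of $\mathcal{Z}$ consists of two moves applied in the two possible orders. These are the only two-step paths from its first vertex to its last, since the moves are linearly independent. Both differentials square to zero, so the labels around the square have product $1$.

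The labelling is therefore the coboundary of a function $\omega$ from lifted states to $\{\pm 1\}$, and rescaling the basis by $\omega$ identifies the differentials. The labelling is invariant under deck translations, so each deck translation multiplies $\omega$ by a constant sign. These constants are the signs in the statement.
\end{proof}

\subsection{Realising covers and modules}
\label{sec:realising}

Let $v$ be a vertex of $B_{E_0}$, and let $\x$ be the state $(v,*)$. Its points are of the form $p_{v_i}$, $o_\ell$ or $o'_\ell$, or lie in $\y_*$. At all of these crossings the blocks occupy only incoming quadrants. So $\x$ is exposed, and represents a contact element by lemma \ref{lem:exposed}.

\begin{proof}[Proof of theorem \ref{thm:covers}]
Project $\theta$ to $X$. Using simplicial approximation and a mapping cylinder, we may assume that $X$ is simplicial and that this sphere is a subcomplex, isomorphic to a subdivision of the boundary of a simplex. Let $K$ be $X$ with the sphere coned off. As the sphere lifts to $\widetilde{X}$, the map $f$ extends over $K$.

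Subdivide $K$ until there is a box system and a $(d+1)$-simplex $E_0$ in the interior of the cone. Then $E_0$ is maximal, and $K_0$ deformation retracts onto $X$, carrying $\partial E_0$ onto the sphere. Now apply propositions \ref{prop:box} and \ref{prop:computation}. They take $\x$ to a unit multiple of $\theta_*[S^d]$.
\end{proof}

For a matrix $A$ over $R$, let $C_A$ denote the complex $R^a \stackrel{A}{\To} R^b$ in degrees $1$ and $0$.

\begin{thm}
\label{thm:sutured}
For any matrix $A$ and any $q \in \coker A$, there is a contact structure $\xi$ on a balanced sutured manifold $(M,\Gamma)$, with $\Z[H_2(M)] \cong R$, such that the twisted complex of $(-M,-\Gamma)$ in $\s_\xi$ is chain homotopy equivalent to $C_A$, by an equivalence taking $c(\xi)$ to $q$.
\end{thm}

\begin{proof}
The wedge of $T^n$ with $b$ two-spheres has $\pi_2 = R^b$. Attach $a$ three-cells along the columns of $A$, to obtain a complex $X$ which retracts onto $T^n$. Its universal cover $\widetilde{X}$ contains the contractible subcomplex $\R^n$, and the cellular chain complex of $(\widetilde{X},\R^n)$ is $C_A$, shifted by two. By the Hurewicz theorem, $q \in H_2(\widetilde{X})$ is represented by a sphere $\theta$.

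The previous proof now connects $\C$ to $C_A$ by $R$-linear quasi-isomorphisms, taking the class of $\x$ to $q$ up to a unit. Both complexes are bounded and free, so this is realised by a chain homotopy equivalence.
\end{proof}

\section{Closing up}
\label{sec:closing}

We keep the diagram $(\Sigma,\alpha,\beta)$ of theorem \ref{thm:sutured} and its exposed generator $\x = \{x_1,\ldots,x_m\}$, and assume that $q \neq 0$. Renumber the curves so that $x_j \in \alpha_j \cap \beta_j$. Every periodic domain has index zero, so there is a bound $\mu_0$ for $|\mu(D)|$, over all domains $D$ between states.

\subsection{A surgery description}
\label{sec:surgery}

Following \cite{BS}, we express our sutured manifold as a surgery on a product. Enlarge $\Sigma$ in three steps, none of which changes generators or domains.
\begin{enumerate}
\item Close up the arc exposing $x_j$ over a new 1-handle, and push it slightly off $x_j$. We obtain a curve $\gamma_j$ which crosses $\alpha_j$ and $\beta_j$ once each, meets no other curve, and cuts a small triangle $\Delta_j$ from an incoming quadrant at $x_j$.
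\item Attach 1-handles until $\partial\Sigma$ is connected.
\item Take boundary connected sums with one or more punctured tori, until $\Sigma$ has genus $m+g-1$, where
\begin{equation}
\label{eq:genus}
2g-2 > \mu_0 + 1.
\end{equation}
\end{enumerate}

Now $(\Sigma,\alpha,\gamma)$ is a stabilised diagram of a product sutured manifold $S \times I$, where $S$ has genus $g-1$ and connected boundary. It has a unique generator $\x'$. The curves $\beta_j$, framed by $\Sigma$, form a link $\Lambda \subset S \times I$ with meridians $\gamma_j$. Surgery on $\Lambda$ gives the manifold of $(\Sigma,\alpha,\beta)$, and $(\Sigma,\alpha,\gamma,\beta)$ is a Heegaard triple for this surgery.

\begin{lem}
\label{lem:link}
As a framed link, $\Lambda$ is isotopic to a family of disjoint curves on $\partial(S \times I)$, framed by that surface, each crossing the suture twice.
\end{lem}

\begin{proof}
Near its crossing with $\gamma_j$, the curve $\beta_j$ borders an outgoing quadrant of $x_j$. Push two fingers of $\beta_j$ into that quadrant, one on each side of $\gamma_j$, until they touch $\partial\Sigma$. This divides $\beta_j$ into a short arc missing $\alpha$ and a long arc missing $\gamma$. Push the short arc vertically to the boundary on the $\alpha$ side, and the long arc to the boundary on the $\gamma$ side. At each of the two crossings of the suture, the boundary framing makes a half twist relative to $\Sigma$. Both fingers lie on the same side of $\beta_j$, so these half twists cancel.
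\end{proof}

\subsection{Choosing the closure}
\label{sec:choosing}

Cap off $\Sigma$ and $S$ with a punctured torus $T$, giving closed surfaces $\bar\Sigma$ and $\bar S$. The genus of $\bar S$ is $g$.

\begin{lem}
There is a surjection $\lambda \colon H_1(\bar\Sigma) \To \Z$ which vanishes on $H_1(T)$ and on all the $\alpha$, $\beta$ and $\gamma$ curves, and which is nonzero on $\epsilon(\x,\y)$ whenever the generator $\y$ is not a state.
\end{lem}

\begin{proof}
By proposition \ref{prop:generators} these finitely many classes have infinite order. So a suitable homomorphism exists on the homology of the original surface. The $\gamma_j$, and the standard curves on the added tori, are part of a basis for a complement to that homology. Set $\lambda$ equal to $1$ on one curve of a torus from step 3, and to $0$ on the rest of this basis.
\end{proof}

Then $\lambda$ descends to a surjection on $H_1(\bar S) = H_1(\bar\Sigma)/\langle \alpha,\gamma \rangle$. Choose an integer $\nu \geq 2$ greater than all the $|\lambda(\epsilon(\x,\y))|$, and put $p = (2g+2)\nu$.

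Let $\tau$ be the monodromy of the right-handed trefoil, acting on $T$. Given a diffeomorphism $\psi$ of $S$ fixing the boundary, let $Y_0$ be the mapping torus of $h = \psi \cup \tau$. Identify a neighbourhood $\bar S \times I$ of a fibre of $-Y_0$ with the manifold of $(\bar\Sigma,\alpha,\gamma)$, and let $-Y$ be the result of surgery on $\Lambda$.

\begin{lem}
\label{lem:monodromy}
We can choose $\psi$ so that
\begin{enumerate}
\item $\psi$ is the monodromy of the positive $(2,2g-1)$ torus knot, composed with right-handed Dehn twists along non-separating curves;
\item $\psi$ acts trivially on $H_1(S;\Z/p)$; and
\item $b_1(Y_0) = 1$ and $b_1(Y) = n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar M$ be the result of surgery on $\Lambda \subset \bar S \times I$, and let $i_0,i_1 \colon H_1(\bar S) \To H_1(\bar M)$ be the maps induced by its two ends. We have $H_1(\bar M) = H_1(\bar\Sigma)/\langle \alpha,\beta \rangle$. The relations among the $2m$ curves come from the $P_i$, so this group has rank $2g+n$. Also $H_1(Y) = \Z \oplus \coker(i_0 h_* - i_1)$. So the third condition says that $h_* - 1$ and $i_0 h_* - i_1$ are injective.

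Both maps split off the summand $H_1(T)$, where they equal the invertible map $\tau_* - 1$. The kernel of $(i_0,-i_1)$ on $H_1(S;\Q) \oplus H_1(S;\Q)$ is Lagrangian for the difference of the intersection forms, since it is the kernel of the boundary inclusion of a 3-manifold. So the condition is that the graph of $\psi_*$ be transverse to two given Lagrangians: this kernel, and the diagonal. Graphs of symplectic maps are dense in the Lagrangian Grassmannian. So the condition defines a nonempty Zariski open subset of the symplectic group. The level $p$ congruence subgroup is Zariski dense, by Borel's density theorem, so it meets this subset.

It remains to realise a given integral symplectic matrix by a map as in the first condition. Dehn twists along non-separating curves generate the integral symplectic group. If two curves meet once, the sixth power of the product of their twists acts trivially on homology. Thus the inverse of a right-handed twist acts as a product of right-handed twists, and right-handed twists suffice.
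\end{proof}

Fix such a $\psi$. As $\lambda$ vanishes on $H_1(T)$, we have $\lambda h_* \equiv \lambda \pmod p$.

\begin{lem}
\label{lem:contact_closure}
There are contact structures $\xi_0$ on $Y_0$ and $\xi$ on $Y$ with the following properties.
\begin{enumerate}
\item $(Y_0,\xi_0)$ is obtained from the standard $S^3$ by Legendrian surgery on a link, and $c_1(\xi_0)$ evaluates to $\pm(2g-2)$ on the fibre.
\item $(Y_0,\xi_0)$ is obtained from $(Y,\xi)$ by Legendrian surgery on a link. The Stein cobordism, read from $-Y_0$ to $-Y$, is the trace $W$ of the surgery on $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By lemma \ref{lem:monodromy}, the contact manifold with open book $(S,\psi)$ is a Legendrian surgery on the standard $S^3$. Its binding has self-linking number $-\chi(S) = 2g-3$. In the usual model, the solid torus around the binding contains a torus foliated by Legendrian curves of slope $-1$ relative to the page. One of these curves is a Legendrian approximation of the binding with $tb = -1$, and hence with rotation number $2-2g$.

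Within that solid torus, take its connected sum with a Legendrian right-handed trefoil having $tb = 1$ and rotation number $0$. We obtain a fibred Legendrian knot with $tb = 1$ and rotation number $2-2g$. Legendrian surgery on it has framing $0$, so produces $Y_0$. The first Chern class evaluates on the capped fibre as the rotation number \cite{Gompf}. This gives $\xi_0$.

A neighbourhood $S \times I$ of a slightly shrunken page is untouched by these operations, and $S$ is now part of a fibre. After rounding corners, its boundary is convex, with the suture as dividing set. By lemma \ref{lem:link} and the Legendrian realisation principle \cite{Honda}, we can make $\Lambda$ Legendrian on this boundary. Each component crosses the dividing set twice, so its contact framing is one less than its surface framing. Thus the given surgery on $\Lambda$ is a contact $(+1)$-surgery, and defines $\xi$. It is undone by Legendrian surgery on the dual link \cite{DG}.
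\end{proof}

\subsection{Heegaard decompositions of closures}
\label{sec:closed_diagrams}

Let $\bar F$ be a fibre outside $\bar S \times I$. Flowing to the two ends of $\bar S \times I$ gives homeomorphisms $\phi_\alpha$ and $\phi_\beta$ from $\bar F$ to the surfaces obtained by compressing $\bar\Sigma$ along $\alpha$ and along $\beta$. We regard the second as $\bar\Sigma$ with a neighbourhood of each $\beta_j \cup \gamma_j$ replaced by a disc, so that it is equally the compression along $\gamma$. Put $\kappa = \lambda \circ (\phi_\alpha)_*$. Then $\kappa \equiv \lambda \circ (\phi_\beta)_* \pmod p$.

Write $\bar F$ as a $4g$-gon with opposite sides identified. The first $2g$ sides, oriented along the boundary, give a basis $\zeta_1,\ldots,\zeta_{2g}$ of $H_1(\bar F)$. The mapping class group acts transitively on primitive cohomology classes, so we may arrange that
\begin{equation}
\label{eq:kappa}
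\kappa(\zeta_1) = \nu+1, \qquad \kappa(\zeta_2) = \cdots = \kappa(\zeta_{2g}) = \nu.
\end{equation}
Let $\zeta_j^*$ be the dual loop, based at the centre of the polygon and crossing $\zeta_j$ at its midpoint $u_j$.

Remove discs around the centre and the vertex of $\bar F$, leaving a surface $F$ with respective boundary circles $\alpha_0$ and $\beta_0$. Isotope $\phi_\alpha$ and $\phi_\beta$ so that they agree on these discs and take them into $T$. Remove the image discs from $\bar\Sigma$, leaving $\Sigma^\circ$. On the closed surface $\widehat\Sigma = \Sigma^\circ \cup F$ we have curves
\[
\alpha'_j = \zeta_j \cup \phi_\alpha(\zeta_j), \qquad \beta'_j = \zeta_j^* \cup \phi_\beta(\zeta_j^*), \qquad j = 1,\ldots,2g,
\]
where the images have been pushed off the discs added in the compressions. Put
\[
\hat\alpha = \alpha \cup \{\alpha_0,\alpha'_j\}, \qquad
\hat\beta = \beta \cup \{\beta_0,\beta'_j\}, \qquad
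\hat\gamma = \gamma \cup \{\beta_0,\beta'_j\}.
\]
Then $(\widehat\Sigma,\hat\alpha,\hat\beta)$ and $(\widehat\Sigma,\hat\alpha,\hat\gamma)$ are Heegaard diagrams for $-Y$ and $-Y_0$, as in \cite{Lekili, BS}. Here $\widehat\Sigma$ consists of $\bar\Sigma$ and $\bar F$, joined by a vertical tube on each side. The curves $\alpha_0,\beta_0$ are the meridians of the tubes, and the $\alpha'_j, \beta'_j$ bound vertical discs.

The curves cut $F$ into hexagons $H_0,\ldots,H_{4g-1}$, one at each corner of the $4g$-gon, in order, with $H_0$ at the start of $\zeta_1$. Place the basepoint $z$ in $H_0$.

A \emph{local generator} consists of all the midpoints except one, $u_j$, together with a point of $\alpha_0 \cap \beta'_j$ and a point of $\alpha'_j \cap \beta_0$. The last two choices amount to choosing a quadrant at $u_j$. Each hexagon contains two such quadrants, and is an empty polygon from one of the corresponding local generators to the other. So the $8g$ local generators form $4g$ pairs. Name the pair belonging to $H_0$ so that $H_0$ runs from $\g_0$ to $\g_1$.

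\subsection{Computing Floer homology of the closure}
\label{sec:closed_computation}

Let $\spt$ be the spin-c structure of $\x \times \g_0$ on $-Y$. Everything in this section applies equally to $-Y_0$, with $\x'$ as the only state and with no domains $P_i$. We write $\spt_0$ for the spin-c structure of $\x' \times \g_0$.

\begin{lem}
\label{lem:closed_generators}
The generators on whose spin-c structures $\langle c_1, [\Sigma^\circ] \rangle = 2-2g$ are the products $\y \times \g$, with $\y$ a generator of the sutured diagram and $\g$ a local generator. Such a generator lies in $\spt$ if and only if $\y$ is a state and $\g \in \{\g_0,\g_1\}$. In $-Y_0$, the $4g$ pairs lie in distinct spin-c structures.
\end{lem}

\begin{proof}
Suppose a generator contains $k$ midpoints. It also has one point on each of the two boundary circles of $F$. So, based at this generator, $\mu(F) = -2g + 2(k+1)$. Since $\mu(\widehat\Sigma) = 2$, we get
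\[
\langle c_1, [\Sigma^\circ] \rangle = \mu(\Sigma^\circ) = 2g - 2k.
\]
This equals $2-2g$ exactly when one midpoint $u_j$ is omitted. Now $\alpha_0$ meets only the curves $\beta'_i$, and $\beta_0$ meets only the curves $\alpha'_i$. So in that case the points on $\alpha_0$ and $\beta_0$ lie on $\beta'_j$ and $\alpha'_j$, and the remaining points form a generator of the sutured diagram.

Collapsing $\alpha_0$ and $\beta_0$ gives a map $H_1(\widehat\Sigma) \To H_1(\bar\Sigma) \oplus H_1(\bar F) \oplus \Z$. Compose it with $\lambda + \kappa + 0$ and reduce mod $p$. The result $\hat\lambda$ vanishes on all curves of $\hat\alpha$, $\hat\beta$ and $\hat\gamma$, so it can be evaluated on the classes $\epsilon$.

The hexagons $H_{k-1}$ and $H_k$ are adjacent along the $k$th side $\zeta_k$ of the polygon, where $\zeta_{j+2g} = -\zeta_j$. Their local generators at its midpoint differ only in which end of $\zeta_k$ they use. Hence, if $\g$ belongs to $H_k$,
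\[
\hat\lambda\big(\epsilon(\x \times \g_0, \, \y \times \g)\big) = \lambda(\epsilon(\x,\y)) + \kappa(\zeta_1 + \cdots + \zeta_k).
\]
By \eqref{eq:kappa}, for $0 < k < 4g$ the last term takes distinct values between $\nu$ and $2g\nu+1$. The first term has absolute value less than $\nu$. So the sum vanishes mod $p$ only if both terms vanish, that is, only if $k=0$ and $\y$ is a state. The converse is clear, and the same formula gives the last statement.
\end{proof}

By lemma \ref{lem:monodromy}, the domains with $\delta = 0$ form a group of rank $n+2$. It contains the independent elements $P_1,\ldots,P_n$, $\Sigma^\circ$ and $F$. They form a basis, since the coefficients of any rational combination are integer combinations of its multiplicities. Thus $H_2(Y)$ has basis $P_1,\ldots,P_n,\Sigma^\circ$, and we put $s = e^{\Sigma^\circ}$. The periodic domains of index zero are the combinations of the $P_i$, so the diagram is admissible for $\spt$.

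It follows that any domain from $\y \times \g_i$ to $\y' \times \g_{i'}$ has the form
\begin{equation}
\label{eq:domain}
D + \varepsilon H_0 + aF + b\Sigma^\circ, \qquad \varepsilon = i'-i,
\end{equation}
where $D$ is a domain of the sutured diagram from $\y$ to $\y'$. It satisfies
\begin{equation}
\label{eq:index}
n_z = a + \varepsilon, \qquad \mu = \mu(D) + \varepsilon + 2ga + (2-2g)b.
\end{equation}
If it is non-negative then $a \geq 0$, as we see from the other hexagons.

Let $\T_i$ be the free $\Z[H_2(Y)]$-module on the generators $\y \times \g_i$, for states $\y$.

\begin{prop}
\label{prop:closed}
The module $\T_0$ is a subcomplex of $\widehat{CF}(-Y,\spt)$, isomorphic to $\C[s^{\pm 1}]$. It is a direct summand as a complex, with complement isomorphic to a shifted copy of $\T_0$.
\end{prop}

\begin{proof}
Write the differential of $CF^+$ as $\sum_k U^k \partial_k$, where $\partial_k$ counts discs with $n_z = k$. So $\partial_0$ is the differential of $\widehat{CF}$. Consider a non-negative domain \eqref{eq:domain} of index one.

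If $\varepsilon = 0$ and $n_z = 0$, then $a = 0$. By \eqref{eq:genus} and \eqref{eq:index}, also $b=0$. So the domain is a move. It is still an empty polygon, and counts $\pm 1$.

If $\varepsilon = 1$, then $n_z \geq 1$. When $n_z = 1$ we again have $a = 0$ and then $b = 0$. So $D$ is non-negative of index zero, hence zero by lemma \ref{lem:periodic}. The domain is then $H_0$, which counts $\pm 1$.

With respect to $\T_0 \oplus \T_1$ we therefore have
\[
\partial_0 = \begin{pmatrix} d_0 & \vartheta \\ 0 & d_1 \end{pmatrix}, \qquad
\partial_1 = \begin{pmatrix} \ast & \ast \\ \eta & \eta' \end{pmatrix},
\]
where $\eta \colon \T_0 \To \T_1$ is an isomorphism of modules. The map $d_0$ counts each move with sign $\pm 1$. So the proof of proposition \ref{prop:computation} identifies $(\T_0,d_0)$ with $\C[s^{\pm 1}]$.

The lower row of the identity $\partial_0\partial_1 + \partial_1\partial_0 = 0$ says that $(\eta \;\; \eta') \colon \widehat{CF} \To \T_1$ anticommutes with the differentials. Hence $\eta$ identifies $\T_0$ with the quotient complex $\T_1$, up to a shift, and $\eta^{-1}(\eta \;\; \eta')$ is a chain retraction onto $\T_0$.
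\end{proof}

\subsection{The contact element of the closure}
\label{sec:closed_contact}

Reversing the co-orientations of both $\xi_0$ and $\xi$ preserves lemma \ref{lem:contact_closure}. So we may assume that $c(\xi_0)$ lies in a spin-c structure with $\langle c_1,[\Sigma^\circ] \rangle = 2-2g$.

\begin{lem}
\label{lem:fibred}
Up to a unit, $c(\xi_0)$ is the class of $\x' \times \g_0$.
\end{lem}

\begin{proof}
Apply theorem \ref{thm:naturality} to the Legendrian surgery from $S^3$. The trace has only 2-handles, so $H_2(Y_0)$ injects into its homology. We get a map $G$, from $\widehat{HF}(-Y_0)$ to the homology of $S^3$ with coefficients in $\Z[s^{\pm 1}]$, which takes $c(\xi_0)$ to a unit. In particular $c(\xi_0) \neq 0$.

By lemma \ref{lem:closed_generators}, the spin-c structure of $\xi_0$ contains just the pair of generators belonging to one hexagon $H_k$. If $k \neq 0$, then $H_k$ is the only domain of index one, with $n_z = 0$, from the first generator to the second. The complex is then acyclic. So $k=0$.

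By proposition \ref{prop:closed}, $\widehat{HF}(-Y_0,\spt_0)$ is free over $\Z[s^{\pm 1}]$ on the classes of $\x' \times \g_0$ and $\x' \times \g_1$. These have opposite parity, so $c(\xi_0)$ is a multiple of one of them. The second is a boundary in $CF^+$, by the hexagon $H_0$. Cobordism maps commute with $\widehat{HF} \To HF^+$, and for $S^3$ that map is injective. So $G$ kills the second class. Therefore $c(\xi_0)$ is a multiple of the first, and since $G(c(\xi_0))$ is a unit, so is the multiplier.
\end{proof}

\begin{prop}
\label{prop:contact}
Up to a unit, $c(\xi)$ is the class of $\x \times \g_0$.
\end{prop}

\begin{proof}
Since $W$ has only 2-handles, $H_2(Y)$ injects into $H_2(W)$. Its image contains the fibre class, which generates $H_2(Y_0)$. So $K(W) = H_2(Y)$, and the maps of $W$ take values in the fully twisted homology of $-Y$.

These maps count triangles in $(\widehat\Sigma,\hat\alpha,\hat\gamma,\hat\beta)$, once the curves common to $\hat\gamma$ and $\hat\beta$ are replaced in $\hat\beta$ by small translates, each crossing its original twice. The periodic domains of $(\hat\gamma,\hat\beta)$ then lie in the thin annuli around these curves, and have index zero.

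There is a class $\Delta$ of triangles from $\x' \times \g_0$ to $\x \times \g_0$, with third corner the top generator of $(\hat\gamma,\hat\beta)$. It consists of the $\Delta_j$, together with a thin triangle joining each point of $\g_0$ to its nearest translate. These triangles are embedded and disjoint, so $\Delta$ has index zero and counts $\pm 1$. Let $\mathfrak{u}$ be its spin-c structure.

Any sum of periodic domains of the three pairs, with total index zero, is a combination of the $P_i$ and of thin periodic domains. If nonzero, it has coefficients of both signs. This is the admissibility required to count triangles in $\mathfrak{u}$.

Now consider any non-negative triangle class in $\mathfrak{u}$ starting at $\x' \times \g_0$, with index zero and $n_z = 0$. It differs from $\Delta$ by domains of the three pairs. So, up to thin periodic domains, it equals
\[
\Delta + D + \varepsilon H_0 + aF + b\Sigma^\circ, \qquad \varepsilon \in \{0,1\},
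\]
and its index and $n_z$ are given by \eqref{eq:index}. As $a \geq 0$ and $a + \varepsilon = 0$, we have $a = \varepsilon = 0$. Then \eqref{eq:genus} gives $b = 0$ and $\mu(D) = 0$. Every region of the sutured diagram has a point outside the $\Delta_j$ and the thin annuli. So $D$ is non-negative, and hence zero. Finally, adding a nonzero thin periodic domain to $\Delta$ creates a negative multiplicity. So the class is $\Delta$ itself.

By lemma \ref{lem:fibred}, $F_{W,\mathfrak{u}}(c(\xi_0))$ is therefore the class of $\x \times \g_0$, up to a unit. This class is nonzero, by proposition \ref{prop:closed} and the assumption $q \neq 0$. Theorem \ref{thm:naturality} now shows that $\mathfrak{u}$ is the canonical spin-c structure, and that this class is $c(\xi)$.
\end{proof}

\subsection{Murphy's law}
\label{sec:end}

Theorem \ref{thm:sutured} and propositions \ref{prop:closed} and \ref{prop:contact} together give the following.

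\begin{thm}
\label{thm:closed}
Let $A$ be a matrix over $R$, and let $q \in \coker A$ be nonzero. There is a closed contact 3-manifold $(Y,\xi)$, with $\Z[H_2(Y)] \cong R[s^{\pm 1}]$, such that $\widehat{CF}(-Y,\s_\xi)$ is chain homotopy equivalent, ignoring gradings, to
\[
C_A[s^{\pm 1}] \oplus C_A[s^{\pm 1}].
\]
The equivalence takes $c(\xi)$ to the element $q$ of the first summand.
\qed
\end{thm}

\begin{proof}[Proof of theorem \ref{thm:main}]
The ring $R$ is Noetherian, so $Q = \coker A$ for some finite matrix $A$. The homology of $C_A$ is $Q \oplus \ker A$. Apply theorems \ref{thm:sutured} and \ref{thm:closed}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:constructible}]
The element $c(\xi;\rho)$ is nonzero exactly when adjoining a representing cycle to the matrix of the differential increases its rank under $\rho$. This is a constructible condition.

Conversely, a constructible set $Z$ is a finite union of sets $V(I_j) \backslash V(f_j)$, for ideals $I_j$ and elements $f_j$ of $R$. Put
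\[
Q = R/(t_1-1)^2 \oplus \bigoplus_j R/I_j, \qquad q = (t_1 - 1, f_1, f_2, \ldots).
\]
The first component makes $q$ nonzero, but dies on tensoring with any field. So, for $\rho \colon R \To k$, the element $q \otimes 1 \in Q \otimes_R k$ is nonzero exactly when $\ker\rho \in Z$. Chain homotopy equivalences survive tensor products, and $H_0(C_A \otimes_R k) = Q \otimes_R k$. So theorems \ref{thm:sutured} and \ref{thm:closed} give the required examples. They are tight because $c(\xi) \neq 0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:jump}]
Let $A$ be a row of $a \geq 1$ generators of $I$, and let $q = 1$. Then $C_A \otimes_R k$ has homology of dimension $a+1$ if $\rho(I) = 0$, and $a-1$ otherwise. Apply theorem \ref{thm:closed}, with $r = 2a-2$.
\end{proof}

\addcontentsline{toc}{section}{References}

\small

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{On the equivalence of contact invariants in sutured Floer homology theories}, Geom. Topol. \textbf{25} (2021).

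\bibitem{CLW} Z. Cheng, Z. Li and J. Wang, \emph{Torsion in Heegaard Floer homology}, arXiv:2612.22472.

\bibitem{DG} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{EO} T. Etg\"{u} and B. Ozbagci, \emph{Partial open book decompositions and the contact class in sutured Floer homology}, Turkish J. Math. \textbf{33} (2009).

\bibitem{GH} P. Ghiggini and K. Honda, \emph{Giroux torsion and twisted coefficients}, preprint, 2008.

\bibitem{GVHM} P. Ghiggini and J. Van Horn-Morris, \emph{Tight contact structures on the Brieskorn spheres $-\Sigma(2,3,6n-1)$ and contact invariants}, J. Reine Angew. Math. \textbf{718} (2016); arXiv:0910.2752.

\bibitem{Gompf} R. E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998).

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991).

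\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{HKM08} K. Honda, W. H. Kazez and G. Mati\'{c}, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{HKM09} K. Honda, W. H. Kazez and G. Mati\'{c}, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009).

\bibitem{JM} S. Jabuka and T. E. Mark, \emph{Product formulae for Ozsv\'{a}th--Szab\'{o} four-manifold invariants}, Geom. Topol. \textbf{12} (2008).

\bibitem{Juhasz} A. Juh\'{a}sz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem{Lekili} Y. Lekili, \emph{Heegaard--Floer homology of broken fibrations over the circle}, Adv. Math. \textbf{244} (2013).

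\bibitem{Lipshitz} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006).

\bibitem{MOST} C. Manolescu, P. Ozsv\'{a}th, Z. Szab\'{o} and D. Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. \textbf{11} (2007).

\bibitem{Massot} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'{a}th--Szab\'{o} contact invariants}, Math. Ann. \textbf{353} (2012).

\bibitem{Mathews} D. V. Mathews, \emph{Twisty itsy bitsy topological field theory}, arXiv:1401.6263.

\bibitem{OSClosed} P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004).

\bibitem{OSProp} P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

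\bibitem{OSGenus} P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem{OSContact} P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).

\bibitem{OSTriangles} P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem{Rasmussen} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\end{thebibliography}

\end{document}
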